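\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\hil}[1]{\mathcal{#1}}

\title{A short proof of generic Bell correlation between infinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Halvorson and Clifton that two commuting von Neumann algebras of infinite type with the Schlieder property are Bell correlated in an open dense set of vector states. The proof takes one nonunitary isometry from each algebra and writes the Bell inequality as a comparison of four squared distances. It uses no structure theory and no spectral theory. We also show that the same argument covers algebras of type II$_1$, and we recall its consequences for quantum field theory.
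\end{abstract}

\section{Introduction}

Violations of the Bell inequality~\cite{bell,chsh} are abundant in systems described by von Neumann algebras. Two commuting nonabelian algebras with the Schlieder property always admit a normal state in which the violation is maximal~\cite{landau}. For complementary wedges in standard field theories, every normal state has this property~\cite{sw}. Halvorson and Clifton~\cite[Prop.~1]{hc} proved a theorem that reaches regions at any spacelike distance: if the two algebras are of infinite type, then the vectors that violate the inequality form an open dense set. The corresponding result for density operators and type I$_\infty$ factors is due to Clifton, Halvorson and Kent~\cite{chk}.

We know of two proofs of the Halvorson--Clifton theorem. The original one finds a properly infinite projection in each algebra and halves it repeatedly. It then obtains an eigenvector of a Bell operator from Landau's formula for the square of that operator, extends the operator to the complementary subspaces, and truncates the given vector so that the extension fixes it. The second proof, due to Kitajima~\cite{kitajima}, is stated for properly infinite algebras. It also uses an infinite decomposition of the identity and a truncation, and it concludes with a separate theorem that perfect correlation of two incompatible pairs of projections implies Bell correlation.

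The purpose of this note is to prove the full theorem without these steps. We keep the plan of~\cite{chk,hc}, which is to add to the given vector a small entangled component far out in the algebras. Our component, like Kitajima's, is a perfectly correlated pair of qubits. Two observations shorten the argument. First, the definition of infinite type already supplies an isometry, and its powers carry as many qubits as we need. (This is the familiar wandering subspace construction~\cite{halmos}.) Second, the Bell inequality has a known ``quadrilateral'' form~\cite{ch,santos,schumacher}, in which the state vector enters only through its images under four projections. If these projections nearly annihilate the given vector, then the added component alone decides whether the inequality holds, however small that component is.

Section~2 contains the proof, which relies on no cited result. In section~3 we apply the same argument to certain finite algebras. In section~4 we recall how the field theoretic results of~\cite{hc} follow.

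\section{Bell correlation from a pair of isometries}

Let $\alg{R}_1,\alg{R}_2$ be commuting von Neumann algebras on a Hilbert space $\hil{H}$, and let $\alg{R}_{12}$ be the von Neumann algebra they generate. The pair has the \emph{Schlieder property} if $AB\neq 0$ for all nonzero $A\in\alg{R}_1$ and $B\in\alg{R}_2$. An algebra is \emph{of infinite type} if $I$ is equivalent in it to a proper subprojection, that is, if it contains an operator $S$ with $S^*S=I\neq SS^*$.

A \emph{Bell operator} is an operator
\[
R=\tfrac12\,(A_1B_1+A_1B_2+A_2B_1-A_2B_2),
\]
where the $A_i\in\alg{R}_1$ and $B_j\in\alg{R}_2$ are self-adjoint contractions. A state $\omega$ of $\alg{R}_{12}$ is \emph{Bell correlated} if $|\omega(R)|>1$ for some Bell operator $R$. We call a unit vector Bell correlated if the state it induces is. For each $R$ the inequality $|\omega(R)|>1$ is an open condition, so the Bell correlated states and the Bell correlated unit vectors form open sets in their norm topologies.

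Given projections $P,P'\in\alg{R}_1$ and $Q,Q'\in\alg{R}_2$, let $R$ be the Bell operator with
\[
A_1=I-2P',\qquad A_2=I-2P,\qquad B_1=I-2Q,\qquad B_2=I-2Q'.
\]
Commuting projections satisfy $(I-2P)(I-2Q)=I-2(P-Q)^2$. Applying this to each of the four terms of $R$ gives, for every $z\in\hil{H}$,
\begin{equation}\label{quad}
\begin{split}
\langle Rz,z\rangle-\norm{z}^2={}&\norm{Pz-Q'z}^2\\
&-\norm{Pz-Qz}^2-\norm{Qz-P'z}^2-\norm{P'z-Q'z}^2 .
\end{split}
\end{equation}

\begin{prop}[Halvorson--Clifton]\label{main}
Let $\alg{R}_1,\alg{R}_2$ be commuting von Neumann algebras on $\hil{H}$ with the Schlieder property. If both are of infinite type, then the Bell correlated vectors form an open dense subset of the unit sphere of $\hil{H}$.
\end{prop}

As observed in~\cite{hc}, density among all normal states of $\alg{R}_{12}$ follows by a change of representation. Indeed, the algebras $\alg{R}_i\otimes I$ on $\hil{H}\otimes\ell^2$ satisfy the same hypotheses, and there every normal state is a vector state.

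\begin{proof}[Proof of the proposition]
Only density remains to be shown. Choose isometries $S\in\alg{R}_1$ and $T\in\alg{R}_2$ such that the projections $E=I-SS^*$ and $F=I-TT^*$ are nonzero. By the Schlieder property, there is a unit vector $u$ with $Eu=Fu=u$.

Since $S^*S=I$ and $ES=0$, we have $(S^mE)^*(S^nE)=\delta_{mn}E$. Thus the $S^nE$ are partial isometries with mutually orthogonal ranges, and $(S^nE)^*\to0$ strongly by Bessel's inequality. The same holds for the $T^nF$. For $n\in\mathbb{N}$ and $\theta\in\mathbb{R}$, put
\[
V_\theta=(\cos\theta\,S^n+\sin\theta\,S^{n+1})E,\qquad
W_\theta=(\cos\theta\,T^n+\sin\theta\,T^{n+1})F,
\]
suppressing $n$ in the notation from here on. Then
\begin{equation}\label{cos}
V_\theta^*V_\phi=\cos(\theta-\phi)E,\qquad W_\theta^*W_\phi=\cos(\theta-\phi)F .
\end{equation}
In particular, $P_\theta=V_\theta V_\theta^*\in\alg{R}_1$ and $Q_\theta=W_\theta W_\theta^*\in\alg{R}_2$ are projections, and they tend strongly to $0$ as $n\to\infty$.

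Let $e_\theta=V_\theta W_\theta u$ and $y=e_0+e_{\pi/2}$. By~(\ref{cos}), $\langle e_\theta,e_\phi\rangle=\cos^2(\theta-\phi)$, so $\norm{y}=\sqrt2$. Also by~(\ref{cos}),
\[
V_\theta^*y=(\cos\theta\,W_0+\sin\theta\,W_{\pi/2})u=W_\theta u .
\]
Hence $P_\theta y=e_\theta$, and by symmetry $Q_\theta y=e_\theta$. Therefore
\begin{equation}\label{sin}
\norm{P_\theta y-Q_\phi y}^2=\norm{e_\theta-e_\phi}^2=2\sin^2(\theta-\phi).
\end{equation}

Now fix a unit vector $x$ and $\epsilon>0$, and let $z=x+\epsilon y$. Since $P_\theta x\to0$ and $Q_\phi x\to 0$, it follows from~(\ref{sin}) that
\[
\norm{P_\theta z-Q_\phi z}^2\longrightarrow 2\epsilon^2\sin^2(\theta-\phi)\qquad(n\to\infty).
\]
Taking $(P,Q,P',Q')=(P_0,Q_{\pi/6},P_{\pi/3},Q_{\pi/2})$ in~(\ref{quad}), we obtain
\[
\langle Rz,z\rangle-\norm{z}^2\longrightarrow
2\epsilon^2\bigl(1-\tfrac14-\tfrac14-\tfrac14\bigr)>0 .
\]
So for large $n$ the vector $z$ is nonzero and $z/\norm{z}$ is Bell correlated. Its distance from $x$ is at most $2\norm{z-x}=2\sqrt2\,\epsilon$, and $\epsilon$ was arbitrary.
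\end{proof}

The observables used in the proof are polynomials in $S,S^*$ and in $T,T^*$. The conclusion therefore holds for any two commuting unital $*$-subalgebras of $\mathbf{B}(\hil{H})$, closed or not, that contain isometries $S$ and $T$, respectively, with $(I-SS^*)(I-TT^*)\neq0$.

\section{Finite algebras}

Proposition~\ref{main} says nothing about finite algebras, and some restriction is needed there. If one of two type I factors is finite-dimensional, then the Bell correlated normal states are not dense~\cite[Prop.~4]{chk}. However, our proof used the isometries only to obtain~(\ref{cos}) with projections $P_\theta,Q_\theta$ that tend to zero, and many finite algebras allow this too.

Let us say that a von Neumann algebra $\alg{R}$ has \emph{small nonabelian corners} if it contains an infinite sequence of mutually orthogonal projections $G_n$ such that each $G_n\alg{R}G_n$ is nonabelian. An algebra of infinite type has this property: take $G_n$ to be the sum of the range projections of $S^{2n}E$ and $S^{2n+1}E$. So does an algebra of type II$_1$. Such an algebra has no nonzero abelian projections, so it contains an infinite orthogonal sequence of nonzero projections, and any such sequence will do.

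\begin{prop}\label{finite}
Let $\alg{R}_1,\alg{R}_2$ be commuting von Neumann algebras on $\hil{H}$ with the Schlieder property. If both have small nonabelian corners, then the Bell correlated vectors form an open dense subset of the unit sphere of $\hil{H}$.
\end{prop}

\begin{proof}
Fix $n$. The nonabelian algebra $G_n\alg{R}_1G_n$ contains a projection $G$ and a self-adjoint $X$ that do not commute, so $(G_n-G)XG\neq0$. The partial isometry $K$ in the polar decomposition of this operator is nonzero, lies in $G_n\alg{R}_1G_n$, and satisfies $K^2=0$. Put
\[
E=K^*K,\qquad V_\theta=\cos\theta\,E+\sin\theta\,K .
\]
Construct $F$ and $W_\theta$ in $\alg{R}_2$ in the same way, and use the Schlieder property to choose a unit vector $u$ with $Eu=Fu=u$. Since $EK=0$, the first relation in~(\ref{cos}) holds. Moreover, $V_\theta V_\theta^*\leq G_n\to0$ strongly. The same is true on the side of $\alg{R}_2$. The proof of Proposition~\ref{main} now applies word for word from~(\ref{cos}) onward, since it never requires $E$, $F$ or $u$ to be independent of $n$.
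\end{proof}

\section{Consequences for quantum field theory}

Let $O\mapsto\alg{A}(O)$ be a net of local $C^*$-algebras that satisfies isotony and microcausality. For a representation $\pi$ on $\hil{H}_\pi$, write $\alg{R}_\pi(O)=\pi(\alg{A}(O))''$. Halvorson and Clifton treat the following two settings.
\begin{enumerate}
\item[(a)] The spacetime is Minkowski space, the net is translation covariant and weakly additive, and $\pi$ is locally quasiequivalent to an irreducible vacuum representation of dimension greater than one.
\item[(b)] The spacetime is globally hyperbolic, the net is that of the free Klein--Gordon field, and $\pi$ is the GNS representation of a quasifree Hadamard state.
\end{enumerate}
We record their conclusion~\cite[Props.~3 and~4]{hc} for completeness. The deduction and its field theoretic inputs are the same as theirs.

\begin{prop}
In either setting, let $O_1,O_2$ be nonempty spacelike separated open sets. Then the vectors that are Bell correlated for $\alg{R}_\pi(O_1),\alg{R}_\pi(O_2)$ form an open dense subset of the unit sphere of $\hil{H}_\pi$.
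\end{prop}

\begin{proof}
Choose $O_3,O_4$ with compact closures contained in $O_1,O_2$, respectively. Take them to be double cones in case~(a), and regular diamonds in the sense of~\cite{verch} in case~(b).

In case~(a), the local algebras of the vacuum representation are of infinite type~\cite[Prop.~1.3.9]{horuzhy}, and those of strictly spacelike separated regions have the Schlieder property~\cite{schlieder}. Local quasiequivalence transfers both facts to $\pi$. In case~(b), the algebras $\alg{R}_\pi(O_3),\alg{R}_\pi(O_4)$ are of infinite type and have the split property~\cite[Thm.~3.6]{verch}, which implies the Schlieder property.

In both cases Proposition~\ref{main} applies to $\alg{R}_\pi(O_3),\alg{R}_\pi(O_4)$. By isotony, a Bell operator for this pair is also one for $\alg{R}_\pi(O_1),\alg{R}_\pi(O_2)$. This gives density, and openness holds for any commuting pair.
\end{proof}

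Like the earlier proofs, ours perturbs the given vector. It therefore does not decide whether a particular state, such as the vacuum, is Bell correlated across two distant regions.

\end{document}
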